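\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{Entropy numbers and eigenvalues \\ of two-measure Sobolev embeddings \\
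on arbitrary metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
We determine how compact the embedding of the Newtonian space $\Np(X,\mu)$
into $L^q(X,\nu)$ is, for all $1\le p,q<\infty$, with no geometric assumptions on the
metric space $X$ or on the two measures.
For $\al>\max\{0,1/p-1/q\}$, its entropy numbers are $O(k^{-\al})$ if and only if a
capacity condition holds for finite families of disjoint condensers.
The constants depend only on $p$, $q$ and $\al$.
The same condensers give two-sided bounds for the variational eigenvalues of the
$p$-energy and characterize Schatten classes.

It follows that a Sobolev inequality by itself implies the Rellich--Kondrachov theorem,
the sharp Birman--Solomyak entropy rate and a Cwikel--Lieb--Rozenblum inequality for
the $p$-Laplacian.
No doubling condition, Poincar\'e inequality, local compactness or heat kernel is used.
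The results apply also to weighted Sobolev spaces on arbitrary open sets,
to fractional energies and to graphs.
}

\section{Introduction}

If $\Om\subset\R^n$ is a bounded Lipschitz domain, $1\le p<n$ and $1\le q<np/(n-p)$,
then $W^{1,p}(\Om)$ embeds compactly into $L^q(\Om)$.
Birman--Solomyak~\cite{BS} measured this compactness: the entropy numbers of the
embedding are of order $k^{-1/n}$.
Both results are proved by cutting $\Om$ into small pieces which support
Poincar\'e inequalities.

The same scheme underlies the theory on metric spaces, see
Haj\l asz--Koskela~\cite[Section~8]{HK}.
Bj\"orn--Ka\l amajska~\cite{BK} developed it for a domain measure $\mu$ and a different
target measure $\nu$.
They derived compactness from a sequence of finite coverings with local Poincar\'e
inequalities and controlled overlap.
For $q>p$, locally doubling measures and $\mu$ supporting a $p$-Poincar\'e inequality,
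this led to a characterization of compact embeddings
$\Np(X,\mu)\hookrightarrow L^q(\nu)$ in terms of balls.
The coverings are the input of the method, and they are produced from the geometry of $X$.

In this paper we ask what remains when no such geometry is available.
The answer is that, on the scale of power rates, \emph{functions with disjoint supports
are the only obstruction to compactness}.

Let $X$ be a metric space with a Borel measure $\mu$, positive and finite on balls,
and let $\nu$ be any Borel measure on $X$.
Let $\F$ consist of the real-valued $\nu$-measurable functions in $\Np(X,\mu)$, and put
\[
\E(u)=\int_X (|u|^p+g_u^p)\,d\mu,
\]
where $g_u$ is the minimal $p$-weak upper gradient.
More generally, $(\F,\E)$ can be any $p$-energy satisfying Assumptions~{\bf(A)} and~{\bf(T)}
in Section~\ref{sect-ass}, and all statements below hold in that generality.

The \emph{entropy number} $e_k$ is the infimum of all $\de>0$ such that
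\[
\B=\{u\in\F:\E(u)\le1\}
\]
can be covered by $2^{k-1}$ balls of radius $\de$ in $L^q(\nu)$.
We let $e_k=\infty$ if $\B$ is not a bounded subset of $L^q(\nu)$.
Thus the embedding is compact exactly when $e_k\to0$.

A \emph{condenser} is a pair of measurable sets $A\subset U$ with $\nu(A)>0$ and with finite
capacity
\[
\capa(A,U)=\inf\{\E(u): u\in\F \text{ and } \chi_A\le u\le\chi_U\}.
\]
We write $\capa(A)=\capa(A,X)$ and define
\begin{equation}\label{eq-kappa}
\ka_k=\ka_k(\nu,q)=\inf\,\max_{1\le i\le k}\frac{\capa(A_i,U_i)}{\nu(A_i)^{p/q}},
\end{equation}
with the infimum over all condensers $(A_i,U_i)$, $i=1,\dots,k$, such that the sets $U_i$ are
pairwise disjoint.
Here $\inf\varnothing=\infty$, and the quotient is $0$ if $\nu(A_i)=\infty$.
The sequence $\ka_k$ is nondecreasing.
For $q\ge p$, the condition $\ka_1>0$ is Maz$'$ya's criterion~\cite{Maz} for boundedness of
the embedding.
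Our main result says that the whole sequence governs its compactness.

\begin{thm}[Characterization of entropy rates]\label{thm-main}
Let $1\le p,q<\infty$ and $\al>\max\{0,1/p-1/q\}$. Then
\[
\frac1C\sup_{k\ge1}k^\al e_k
\le \sup_{k\ge1} k^{\al+1/q-1/p}\ka_k^{-1/p}
\le C\sup_{k\ge1}k^\al e_k,
\]
where $C$ depends only on $p$, $q$ and $\al$.
\end{thm}

For $q>p$ the theorem fails at $\al=1/p-1/q$, see Example~\ref{ex-lp}.
A first consequence is that the hypotheses usually added to a Sobolev inequality, in order to
get compactness, are redundant.

\begin{cor}[Rellich--Kondrachov theorem without geometry]\label{cor-RK}
Let $1\le p<q<\infty$ and $\nu(X)<\infty$.
\begin{enumerate}
\item[\rm(i)] Assume that
\begin{equation}\label{eq-Sob}
\|u\|_{L^q(\nu)}^p\le S\,\E(u)\quad\text{for all }u\in\F.
\end{equation}
Then the embedding into $L^r(\nu)$ is compact for every $1\le r<q$, and its entropy numbers
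are at most
\[
C(p,q,r)\,S^{1/p}\,\nu(X)^{1/r-1/q}\,k^{1/q-1/p}.
\]
\item[\rm(ii)] The embedding into $L^q(\nu)$ is compact if and only if
$\nu(A)^{p/q}/\capa(A)$ is bounded and tends to $0$ uniformly as $\nu(A)\to0$.
\end{enumerate}
\end{cor}

For $q=np/(n-p)$, the rate in (i) is the Birman--Solomyak rate $k^{-1/n}$, so it cannot be
improved.
Passing from an embedding into a better space to compactness goes back to
Haj\l asz--Koskela~\cite{HK98} and Haj\l asz--Liu~\cite{HL}.
There, and in Maz$'$ya's Euclidean version of (ii), bounded sequences are known in advance to
have a.e.\ convergent subsequences.
Here that property is a conclusion.
It is special to $q>p$, see Example~\ref{ex-Gauss}.

Next let $q=p$.
The \emph{genus} of a symmetric set $\Sigma\subset L^p(\nu)$ is the least $d\ge0$ for which
there is an odd continuous map $\Sigma\to\R^d\setminus\{0\}$, and is $\infty$ if there is no
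such $d$.
The \emph{variational eigenvalues} are
\[
\la_k=\la_k(\nu)=\inf\{t>0:\Sigma_t\text{ has genus at least }k\},
\]
where $\Sigma_t=\{u\in\F:\|u\|_{L^p(\nu)}=1 \text{ and } \E(u)\le t\}$.
For a closed quadratic form with discrete spectrum, these are the usual eigenvalues.

\begin{thm}[Eigenvalues and capacities]\label{thm-eig}
Assume that $\F\subset L^p(\nu)$ and let $\ka_k=\ka_k(\nu,p)$.
Then for all $s>0$ and $k\ge1$,
\begin{equation}\label{eq-eig}
c(p,s)\inf_{l\ge k/8}\Bigl(\frac kl\Bigr)^s\ka_l\le\la_k\le 2^{p+1}\ka_k.
\end{equation}
Moreover, for each $t>0$, the sums $\sum_k\la_k^{-t}$ and $\sum_k\ka_k^{-t}$ are comparable,
with constants depending only on $p$ and $t$.
\end{thm}

The inclusion $\F\subset L^p(\nu)$ can always be achieved by replacing $\F$ with
$\F\cap L^p(\nu)$.
For quadratic $\E$, the last statement characterizes the Schatten classes.
It covers the Neumann Laplacian on every open set, and the Laplacian on every weighted manifold
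or graph.

\begin{cor}[Cwikel--Lieb--Rozenblum inequality for $p$-energies]\label{cor-CLR}
Assume \eqref{eq-Sob} with $1\le p<q<\infty$, and let $0\le V\in L^{q/(q-p)}(\nu)$.
Then the number of $k$ with $\la_k(V\nu)<1$ is at most
\[
C(p,q)\,S^{q/(q-p)}\int_X V^{q/(q-p)}\,d\nu.
\]
\end{cor}

This number plays the role of the number of negative eigenvalues of $-\Delta_p-V$.
For Dirichlet forms, where $p=2$ and $\E$ is quadratic, such bounds are due to
Cheng--Li~\cite{CL}, Li--Yau~\cite{LY} and Levin--Solomyak~\cite{LS}, see also
Frank--Lieb--Seiringer~\cite{FLS}.
These proofs use a linear Markov semigroup.
No such semigroup is attached to $\E$ when $p\ne2$, or when $p=2$ and the energy is not
quadratic, as for general $N^{1,2}$.

Upper bounds for eigenvalues by disjoint condensers are classical, see
Grigor$'$yan--Netrusov--Yau~\cite{GNY}.
The closest results in the opposite direction are the higher-order Cheeger inequalities
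of Lee--Oveis Gharan--Trevisan~\cite{LOT} for graphs, carried over to Markov operators by
Miclo~\cite{Mic}.
They concern quadratic forms and lose a factor depending on $k$, at best a power of $\log k$.
Such a loss is unavoidable for general growth of $\ka_k$, see Example~\ref{ex-Gauss}.
Theorem~\ref{thm-eig} shows that it disappears for power growth.

Two-sided estimates of entropy and approximation numbers have been obtained in special
geometries, such as trees and ridged domains (Edmunds--Evans~\cite{EE},
Lifshits--Linde~\cite{LL}) and regular fractals (Triebel~\cite{Tr}).
More recent work on metric spaces includes Alvarado--G\'orka--S\l abuszewski~\cite{AGS} on
compactness for Haj\l asz type spaces, which we do not treat, and Do~\cite{Do} on measure
potentials in doubling spaces with a Poincar\'e inequality.
As far as we know, Theorem~\ref{thm-main} and the lower bound in Theorem~\ref{thm-eig} are new
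even for $p=q=2$ and open subsets of $\R^n$.

The proofs rest on three ideas.

$\bullet$
We keep the partitions and Poincar\'e inequalities of~\cite{BK}, but let the partition depend
on a finite family of functions $u=(u_1,\dots,u_n)$.
It is built from balls in the range of $u$ instead of balls in $X$, and no constant depends
on $n$.
Working in the range is inspired by the spectral embedding in~\cite{LOT}.

$\bullet$
A fine partition is made coarser by a selection of disjoint balls, similar to the facility
location algorithm of Mettu--Plaxton~\cite{MP}.
The error grows by a factor which does not depend on how many cells are removed.
This replaces the doubling condition.

$\bullet$
Approximating most members of every finite family suffices.
For entropy numbers with $q>p$, we combine it with a change of density and with a multilevel
coding in the spirit of~\cite{BS}.
For eigenvalues, we use the Mazur map, as in Matou\v sek~\cite{Mat}, and a separation argument.

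Section~\ref{sect-ass} contains the assumptions and the easy halves of the two theorems.
The partitions are constructed in Section~\ref{sect-part}.
Theorems~\ref{thm-main} and~\ref{thm-eig} are proved in Sections~\ref{sect-entropy}
and~\ref{sect-eig}, and the corollaries in Section~\ref{sect-Sob}.
We end with examples in Section~\ref{sect-ex}.

\section{General assumptions and disjoint functions}\label{sect-ass}

We equip $\R^n$ with the norm $|y|_p=(\sum_i|y_i|^p)^{1/p}$.
Balls, distances and Lipschitz constants in $\R^n$ refer to this norm.
The letters $C$ and $c$ stand for positive constants which depend only on the exponents
involved, unless we say otherwise.

\medskip\noindent{\bf(A)} \emph{General assumptions}:
\begin{itemize}
\item $1\le p,q<\infty$ and $(X,\nu)$ is a measure space.
\item $\F$ is a linear space of everywhere defined measurable functions $X\to\R$.
\item $\E^{1/p}$ is a seminorm on $\F$.
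For $u=(u_1,\dots,u_n)\in\F^n$, we let $\E(u)=\sum_i\E(u_i)$.
\end{itemize}

\noindent{\bf(T)} \emph{Truncation property}:
Let $u\in\F^n$, and let $\phi_1,\dots,\phi_m:\R^n\to[0,\infty)$ be $1$-Lipschitz functions,
vanishing at $0$, such that the sets $\{\phi_j>0\}$ are pairwise disjoint.
Then $\phi_j\circ u\in\F$ and
\[
\sum_{j=1}^m\E(\phi_j\circ u)\le2\E(u).
\]

\begin{remark}[\emph{Energies satisfying} {\bf(T)}]
(a) For the Newtonian space, each $u_i$ is absolutely continuous along $p$-almost every
curve, with derivative bounded by $g_{u_i}$.
Hence $(\sum_ig_{u_i}^p)^{1/p}$ is a $p$-weak upper gradient of $\phi_j\circ u$.
Moreover, $g_{\phi_j\circ u}=0$ a.e.\ where $\phi_j\circ u=0$.
For these facts, see Bj\"orn--Bj\"orn~\cite[Chapter~2]{BB}.
Since also $\sum_j\phi_j(y)^p\le|y|_p^p$, property {\bf(T)} holds, even with constant~$1$.
We may omit the term $\int|u|^p\,d\mu$, or restrict $\F$ to Lipschitz functions or to functions
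vanishing outside a given set.

(b) The same argument applies to $\int_\Om|\nabla u|^pw\,dx$, with
$u\in W^{1,1}_{\rm loc}(\Om)$, for every open set $\Om\subset\R^d$ and every weight $w$.

(c) Let $\E(u)=\iint|u(x)-u(y)|^p\,dJ(x,y)$, where $J$ is any measure on $X\times X$.
For given $x$ and $y$, at most two of the differences $\phi_j(u(x))-\phi_j(u(y))$ are nonzero,
so {\bf(T)} holds.
This includes fractional Sobolev seminorms and weighted graphs.
\end{remark}

For $R>0$, let $u^R=\sgn(u)\min\{(|u|-1/R)_+,R\}$.

\begin{lem}\label{lem-basic}
If $u\in\F$, then $u^R\in\F$ and $\E(u^R)\le2^p\E(u)$.
If $v_1,\dots,v_k\in\F$ and the sets $\{v_i\ne0\}$ are pairwise disjoint, then
\begin{equation}\label{eq-sum}
\E\Bigl(\sum_iv_i\Bigr)\le2^{p+1}\sum_i\E(v_i).
\end{equation}
\end{lem}

\begin{proof}
For the first statement, apply {\bf(T)} to the positive and negative parts of $u^R$.
For the second, write $\sum_iv_i=\max_i(v_i)_+-\max_i(v_i)_-$ and apply {\bf(T)}, with $m=1$,
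to each of the two maxima.
\end{proof}

\begin{prop}[Estimates from disjoint condensers]\label{prop-easy}
We have
\[
e_k\ge c\,k^{1/q-1/p}\ka_k^{-1/p}.
\]
If $q=p$ and $\F\subset L^p(\nu)$, then $\la_k\le2^{p+1}\ka_k$.
\end{prop}

\begin{proof}
We can assume that $\F\subset L^q(\nu)$, since otherwise $e_k=\infty$, and that
$\ka_k<\infty$.
Let $K>\ka_k$.
After normalizing test functions for suitable condensers, we have $v_1,\dots,v_k\in\F$ with
disjoint supports, $\|v_i\|_{L^q(\nu)}=1$ and $\E(v_i)\le K$.
By \eqref{eq-sum}, the functions $v_a=\sum_ia_iv_i$, $a\in\R^k$, satisfy
\[
\|v_a\|_{L^q(\nu)}=|a|_q\quad\text{and}\quad\E(v_a)\le2^{p+1}K|a|_p^p.
\]
If $q=p$, then $\Sigma_{2^{p+1}K}$ contains the unit sphere of a $k$-dimensional space.
This sphere has genus $k$ by the Borsuk--Ulam theorem, which gives the bound for $\la_k$.

In general, $v_a\in\B$ for all $a\in[-\rho,\rho]^k$, where $\rho=(2^{p+1}Kk)^{-1/p}$.
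If $\de>e_k$, then this cube is covered by $2^{k-1}$ balls of radius $2\de$ in
$(\R^k,|\cdot|_q)$.
The unit ball of that space has volume at most $k^{k(1-1/q)}2^k/k!\le(2ek^{-1/q})^k$.
Comparing volumes gives $\de\ge\rho k^{1/q}/4e$.
Now let $K\to\ka_k$.
\end{proof}

\section{Derivation of partitions with Poincar\'e inequalities}\label{sect-part}

For $u\in(\F\cap L^q(\nu))^n$ and $N\ge1$, let
\[
Q_N(u)=\inf\biggl\{\int_X\dist(u,Z)^q\,d\nu: 0\in Z\subset\R^n \text{ and } \#Z\le N\biggr\}.
\]
Given such a set $Z$, assign to each $x\in X$ a point of $Z$ nearest to $u(x)$, breaking ties by
a fixed ordering of $Z$.
This partitions $X$ into at most $N$ measurable \emph{cells} $A$, with \emph{centres}
$z_A\in Z$, and
\[
\int_X\dist(u,Z)^q\,d\nu=\sum_A\int_A|u-z_A|_p^q\,d\nu.
\]
Since $|u|_p\ge|z_A|_p/2$ on $A$, cells with nonzero centres have finite measure.
An estimate of $Q_N(u)$ by $\E(u)$ is thus a Poincar\'e type inequality, summed over a
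partition.
In the following theorem it is essential that the constant is independent of~$n$.

\begin{thm}[Existence of good partitions]\label{thm-part}
Let $\ga>0$ and $k\ge1$, and assume that
\[
B_k:=\sup_{l\ge k}\Bigl(\frac lk\Bigr)^{\ga}\,l^{1-q/p}\ka_l^{-q/p}<\infty.
\]
Then for all $n\ge1$ and all $u\in(\F\cap L^q(\nu))^n$,
\[
Q_{2k-1}(u)\le C(p,q,\ga)\,B_k\,\E(u)^{q/p}.
\]
\end{thm}

\begin{lem}[Coarsening]\label{lem-coarse}
Let $u\in(\F\cap L^q(\nu))^n$, $k,N\ge1$ and $\ka_k>0$. Then
\[
Q_{2k-1}(u)\le C_0\biggl(Q_N(u)+N\Bigl(\frac{\E(u)}{k\ka_k}\Bigr)^{q/p}\biggr),
\]
where $C_0\ge1$ depends only on $p$ and $q$.
\end{lem}

\begin{proof}
Let $Z$ be admissible for $Q_N(u)$, and fix
\begin{equation}\label{eq-t}
t>2\Bigl(\frac{2\E(u)}{k\ka_k}\Bigr)^{q/p}.
\end{equation}
Let $X_1,\dots,X_{N'}$, $N'<N$, be the cells with positive measure and nonzero centres
$z_1,\dots,z_{N'}$.
Define $r_i>0$ by
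\[
\nu(X_i)r_i^q=2\eps_i+t,\quad\text{where }\eps_i=\int_{X_i}|u-z_i|_p^q\,d\nu.
\]
By Chebyshev's inequality, the set $A_i=\{x\in X_i:|u(x)-z_i|_p\le r_i\}$ has at least half the
measure of $X_i$. Hence
\begin{equation}\label{eq-mass}
\nu(A_i)r_i^q\ge t/2.
\end{equation}

Number the cells so that $r_1\le r_2\le\dots$, and go through them in this order.
\emph{Keep} $i$ if the open ball $B(z_i,2r_i)$ does not contain $0$ and does not meet any of the
balls kept before.
Let $Z'$ consist of $0$ and the kept centres.
Because the radii are nondecreasing, $\dist(z_i,Z')\le4r_i$ for every $i$.
Therefore
\begin{align}
\int_X\dist(u,Z')^q\,d\nu
&\le\int_X\dist(u,Z)^q\,d\nu+2^{q-1}\sum_i\bigl(\eps_i+4^q\nu(X_i)r_i^q\bigr)\nonumber\\
&\le C\biggl(\int_X\dist(u,Z)^q\,d\nu+Nt\biggr).\label{eq-newerror}
\end{align}

It remains to count the kept indices.
For each of them, let
\[
\phi_i(y)=\min\{r_i,(2r_i-|y-z_i|_p)_+\}\quad\text{and}\quad U_i=u^{-1}(B(z_i,2r_i)).
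\]
The sets $U_i$ are pairwise disjoint, and {\bf(T)} gives
$\sum_i\E(\phi_i\circ u)\le2\E(u)$.
Suppose that at least $2k-1$ indices are kept.
Then $k$ of them satisfy $\E(\phi_i\circ u)\le2\E(u)/k$.
The function $r_i^{-1}\phi_i\circ u$ is admissible for $\capa(A_i,U_i)$.
So for these $k$ indices, \eqref{eq-mass} and \eqref{eq-t} yield
\[
\frac{\capa(A_i,U_i)}{\nu(A_i)^{p/q}}
\le\frac{\E(\phi_i\circ u)}{(\nu(A_i)r_i^q)^{p/q}}
\le\frac{2\E(u)}{k}\Bigl(\frac2t\Bigr)^{p/q}<\ka_k.
\]
This contradicts \eqref{eq-kappa}, and thus $\#Z'\le2k-1$.
The lemma follows by taking the infimum over $Z$ and $t$ in \eqref{eq-newerror}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-part}]
The quantity $Q_N(u)^{1/q}$ is continuous with respect to $L^q(\nu)$-convergence of $u$,
and $u_i^R\to u_i$ in $L^q(\nu)$ as $R\to\infty$.
By Lemma~\ref{lem-basic}, we can therefore assume that $u$ is bounded and vanishes outside a set
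of finite measure.
Put $D_l=Q_{2l-1}(u)$.
Covering the range of $u$ by a grid shows that
\begin{equation}\label{eq-apriori}
D_l\le C_u\,l^{-q/n},
\end{equation}
where $C_u$ depends on $u$.
Let $b=B_k\E(u)^{q/p}$.
Lemma~\ref{lem-coarse}, with $k$ replaced by $l$ and with $N=2Ll-1$, gives
\begin{equation}\label{eq-rec}
D_l\le C_0D_{Ll}+2C_0Lb\Bigl(\frac kl\Bigr)^{\ga}
\quad\text{for all integers }l\ge k\text{ and }L\ge1.
\end{equation}
We use this twice.

First choose $L$, depending on $n$, so that $C_0L^{-\ga}\le\frac12$ and $C_0L^{-q/n}<1$.
Then $C_0^jD_{L^jl}\to0$ as $j\to\infty$, by \eqref{eq-apriori}.
Iterating \eqref{eq-rec} thus gives $D_l\le4C_0Lb(k/l)^\ga$ for $l\ge k$.
In particular,
\[
\Delta:=\sup_{l\ge k}\Bigl(\frac lk\Bigr)^\ga D_l<\infty.
\]
Next, let $L$ be the smallest integer with $C_0L^{-\ga}\le\frac12$.
It depends only on $p$, $q$ and $\ga$.
Now \eqref{eq-rec} gives $\Delta\le\frac12\Delta+2C_0Lb$, and hence
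$D_k\le\Delta\le4C_0Lb$.
\end{proof}

\section{Entropy numbers and Theorem~\ref{thm-main}}\label{sect-entropy}

In this section we assume that
\begin{equation}\label{eq-norm}
\ka_k\ge k^s\quad\text{for all }k\ge1,
\quad\text{where } s>0 \text{ and } \al=\frac{s+1}{p}-\frac1q>0.
\end{equation}
We apply Theorem~\ref{thm-part} with $\ga=q\al$ and $k=\lceil N/2\rceil$.
Then $B_k\le k^{-q\al}$, so
\begin{equation}\label{eq-QN}
Q_N(u)\le CN^{-q\al}\E(u)^{q/p}\quad\text{for } u\in(\F\cap L^q(\nu))^n \text{ and } N\ge1.
\end{equation}
If $u\in\F$, then $\nu(\{|u|\ge1/R\})<\infty$, because $\ka_1>0$ and $\min\{R|u|,1\}\in\F$.
Hence $u^R\in L^q(\nu)$.
Using \eqref{eq-QN} with $n=N=1$ for $u^R$, and letting $R\to\infty$, we obtain
\begin{equation}\label{eq-bdd}
\|u\|_{L^q(\nu)}\le C_1\E(u)^{1/p}\quad\text{for all }u\in\F.
\end{equation}

The main step is to count separated functions in a small ball.
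We write $\av_i$ for the arithmetic mean over $i=1,\dots,M$.

\begin{prop}[Local packing]\label{prop-pack}
Assume \eqref{eq-norm}. Let $\de>0$ and let $w_1,\dots,w_M\in\F$ satisfy
\[
\E(w_i)\le2^p,\quad\|w_i\|_{L^q(\nu)}\le2\de\quad\text{and}\quad
\|w_i-w_{i'}\|_{L^q(\nu)}>\de\quad\text{for }i\ne i'.
\]
Then $\log M\le C(1+\de^{-1/\al})$.
\end{prop}

Below, $w=(w_1,\dots,w_M)$, so that $\E(w)\le2^pM$.

\subsection{The case $q\le p$}

\begin{proof}[Proof of Proposition~\ref{prop-pack} for $q\le p$]
Take a partition into at most $N$ cells provided by \eqref{eq-QN} for $w$.
Let $y_i$ be the function which on each cell $A$ equals the $i$th coordinate of $z_A$.
By Jensen's inequality,
\[
\av_i\|w_i-y_i\|_{L^q(\nu)}^q
\le\int_X\bigl(\av_i|w_i-y_i|^p\bigr)^{q/p}\,d\nu\le CN^{-q\al}.
\]
We can thus choose $N\le C(1+\de^{-1/\al})$ so that $\|w_i-y_i\|_{L^q(\nu)}\le\de/4$ for at least
$M/2$ indices.
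The corresponding $y_i$ are $\de/2$-separated, have norm at most $9\de/4$, and lie in a space of
dimension at most $N$.
A comparison of volumes gives $M/2\le10^N$.
\end{proof}

\subsection{The case $q>p$}

Here Jensen's inequality points the wrong way, since different $w_i$ may concentrate at
different places.
We use instead the exponent $p$ together with a weighted measure.
Put
\[
\be=p\al=s+1-\frac pq.
\]

\begin{lem}[Change of density]\label{lem-weight}
Assume \eqref{eq-norm} and $q>p$.
If $V\ge0$ and $\int_XV^{q/(q-p)}\,d\nu\le1$, then $\ka_k(V\nu,p)\ge(k/2)^\be$ for all $k\ge1$.
\end{lem}

\begin{proof}
Consider $k$ disjoint condensers $(A_i,U_i)$ for $V\nu$.
At least $\lceil k/2\rceil$ of them satisfy $\int_{A_i}V^{q/(q-p)}\,d\nu\le2/k$.
By \eqref{eq-norm}, one of those has $\capa(A_i,U_i)\ge(k/2)^s\nu(A_i)^{p/q}$.
For this $i$, H\"older's inequality gives
\[
\int_{A_i}V\,d\nu\le\Bigl(\frac2k\Bigr)^{1-p/q}\nu(A_i)^{p/q}
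\le\Bigl(\frac2k\Bigr)^{\be}\capa(A_i,U_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-pack} for $q>p$]
\emph{Step 1. Normalization.}
Let
\[
f=(\av_i|w_i|^q)^{1/q},\quad d\pi=\Bigl(\frac f{2\de}\Bigr)^q\,d\nu
\quad\text{and}\quad V=\Bigl(\frac f{2\de}\Bigr)^{q-p}.
\]
Then $\int_XV^{q/(q-p)}\,d\nu=\pi(X)\le1$.
On the set $\{f>0\}$, which carries $\pi$, let $v_i=w_i/f$. We have
\begin{equation}\label{eq-v}
\av_i|v_i|^q=1\text{ pointwise}\quad\text{and}\quad
\|v_i-v_{i'}\|_{L^q(\pi)}>\tfrac12\quad\text{for }i\ne i'.
\end{equation}
Apply Theorem~\ref{thm-part} with the measure $V\nu$, with $q$ replaced by $p$ and with
$\ga=\be$.
By Lemma~\ref{lem-weight}, for every $N\ge1$ there is a partition into at most $N$ cells $A$,
with centres $z_A=(z_{1,A},\dots,z_{M,A})$, such that
\begin{equation}\label{eq-wPI}
\av_i\sum_A\int_A\Bigl|v_i-\frac{z_{i,A}}f\Bigr|^p\,d\pi
=\frac{1}{(2\de)^{p}M}\sum_A\int_A|w-z_A|_p^p\,V\,d\nu\le C\de^{-p}N^{-\be}.
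\end{equation}

\emph{Step 2. Layers.}
Let $[t]_a=\max\{-a,\min\{t,a\}\}$, $T_0(t)=[t]_1$ and
$T_j(t)=[t]_{2^j}-[t]_{2^{j-1}}$ for $j\ge1$.
Each $T_j$ is odd, nondecreasing, $1$-Lipschitz and bounded by $2^j$.
Since $|v_i|\le M^{1/q}$, we have $v_i=\sum_{j=0}^JT_j(v_i)$ for some finite $J$.
By \eqref{eq-v}, at every point at most $\theta_jM$ of the numbers $T_j(v_i)$,
$i=1,\dots,M$, are nonzero, where
\[
\theta_j=\min\{1,2^{(1-j)q}\}.
\]
As $\be>1-p/q$, we can fix $0<\tau<1$ so that
\begin{equation}\label{eq-tau}
\frac{q-p+\tau q}{\be}<q(1-\tau).
\end{equation}
Let $\eps_j=\eps2^{-\tau j}$, with $\eps>0$ such that $\sum_{j=0}^\infty\eps_j=\frac1{40}$.

\emph{Step 3. Sparse approximation of one layer.}
Fix $j$ and take the partition from \eqref{eq-wPI} with $N=N_j$, to be chosen below.
For each cell $A$, obtain $z'_A$ from $z_A$ by keeping $\lfloor\theta_jM\rfloor$ coordinates of
largest modulus and replacing the others by $0$.
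Define
\[
y_{ij}=T_j(z'_{i,A}/f)\quad\text{on }A.
\]
At a point $x\in A$, consider the three vectors in $\R^M$ given by
\[
\xi=(T_j(v_i(x)))_i,\quad\zeta=(T_j(z_{i,A}/f(x)))_i\quad\text{and}\quad\zeta'=(y_{ij}(x))_i.
\]
Since $|T_j(t)|$ is a nondecreasing function of $|t|$, the vector $\zeta'$ is a best
approximation of $\zeta$ among vectors with at most $\theta_jM$ nonzero coordinates.
The vector $\xi$ is a competitor, so $|\xi-\zeta'|_p\le2|\xi-\zeta|_p$.
We also have $|T_j(v_i)-y_{ij}|\le2^{j+1}$.
Together with \eqref{eq-wPI}, this gives
\begin{equation}\label{eq-err1}
\av_i\|T_j(v_i)-y_{ij}\|_{L^q(\pi)}^q\le C2^{j(q-p)}\de^{-p}N_j^{-\be}\le\eps_j^q
\end{equation}
for a suitable integer $N_j\ge1$ satisfying
\begin{equation}\label{eq-Nj}
N_j\le1+C\de^{-1/\al}\,2^{j(q-p+\tau q)/\be}.
\end{equation}

\emph{Step 4. Rounding.}
Keep $j$ fixed and let
\[
\eta=\frac{\eps_j^q}{2^{(j+1)(q-1)}\theta_jN_j}.
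\]
For each cell $A$, the function $h_A(a)=\int_AT_j(a/f)\,d\pi$, $a\in\R$, is continuous and
vanishes at $0$.
The functions $T_j(a/f)$ are pointwise ordered in $a$, and therefore
\[
\int_A|T_j(a/f)-T_j(a'/f)|\,d\pi=|h_A(a)-h_A(a')|.
\]
For each integer $m$ with $m\eta\in h_A(\R)$, fix $a_{A,m}$ with $h_A(a_{A,m})=m\eta$,
taking $a_{A,0}=0$.
Let $m_{ij,A}$ be the number $h_A(z'_{i,A})/\eta$, rounded towards zero to an integer, and put
\[
\tilde y_{ij}=T_j(a_{A,m_{ij,A}}/f)\quad\text{on }A.
\]
Thus $\tilde y_{ij}$ is determined by the integer vector $m_{ij}=(m_{ij,A})_A$, which has at most
$N_j$ coordinates.

The $L^1(\pi)$-distance between $y_{ij}$ and $\tilde y_{ij}$ on $A$ is at most $\eta$, and it
vanishes if $z'_{i,A}=0$.
At most $\theta_jMN_j$ pairs $(i,A)$ have $z'_{i,A}\ne0$. Hence
\begin{equation}\label{eq-err2}
\av_i\|y_{ij}-\tilde y_{ij}\|_{L^q(\pi)}^q\le2^{(j+1)(q-1)}\eta\theta_jN_j=\eps_j^q.
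\end{equation}
Since $\av_i|y_{ij}|\le2^j\theta_j$ pointwise and $2^{jq}\theta_j\le2^q$, we also get
\begin{equation}\label{eq-length}
\av_i|m_{ij}|_1\le\frac1\eta\av_i\|y_{ij}\|_{L^1(\pi)}\le\frac{2^j\theta_j}{\eta}
\le4^q\theta_jN_j\eps_j^{-q}.
\end{equation}

\emph{Step 5. Counting.}
Call $(m_{i0},\dots,m_{iJ})$ the \emph{code} of $i$, and call
$\sum_j|m_{ij}|_1\log(2/\theta_j)$ its \emph{length}.
By \eqref{eq-length}, the mean length is at most
\[
R:=4^q\sum_{j=0}^J\theta_jN_j\eps_j^{-q}\log\frac2{\theta_j}
\le C\sum_{j=0}^J(j+1)2^{-jq(1-\tau)}N_j\le C(1+\de^{-1/\al}),
\]
where we used \eqref{eq-Nj} and \eqref{eq-tau}.
By \eqref{eq-err1} and \eqref{eq-err2},
\[
\av_i\Bigl\|v_i-\sum_j\tilde y_{ij}\Bigr\|_{L^q(\pi)}\le2\sum_j\eps_j\le\frac1{20}.
\]
So for at least $M/2$ indices $i$, the code has length at most $4R$ and
$\|v_i-\sum_j\tilde y_{ij}\|_{L^q(\pi)}\le\frac15$.
By \eqref{eq-v}, these indices have different codes.

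Finally, $\sum_{m\in\Z}\omega^{|m|}\le e^{3\omega}$ for $0<\omega\le\frac12$.
The sum of $e^{-\text{length}}$ over all possible codes is therefore at most
$\prod_je^{3\theta_jN_j/2}\le e^{3R}$.
Hence at most $e^{7R}$ codes have length at most $4R$, and $M\le2e^{7R}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

\begin{proof}
The second inequality follows from Proposition~\ref{prop-easy}.
For the first, let $K$ be a positive finite upper bound for
$k^{\al+1/q-1/p}\ka_k^{-1/p}$, $k\ge1$.
Replacing $\E$ by $K^p\E$ divides $e_k$ by $K$, and gives \eqref{eq-norm} with
$s=p(\al+1/q-1/p)>0$.
So it suffices to show that \eqref{eq-norm} implies $e_k\le Ck^{-\al}$.

Let $\mathcal N(\de)$ be the least number of closed balls in $L^q(\nu)$, of radius $\de$ and
centred in $\B$, which cover $\B$.
By \eqref{eq-bdd}, $\mathcal N(\de)=1$ for $\de\ge C_1$.
Consider the part of $\B$ within distance $2\de$ from some $u_0\in\B$.
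If $u_1,\dots,u_M$ belong to it and have mutual distances larger than $\de$, then
Proposition~\ref{prop-pack} applies to $w_i=u_i-u_0$.
A maximal such family yields a covering of this part, and so
\[
\log\mathcal N(\de)\le\log\mathcal N(2\de)+C\de^{-1/\al}\quad\text{for }0<\de<C_1.
\]
Summing a geometric series gives $\log\mathcal N(\de)\le C\de^{-1/\al}$.
Together with \eqref{eq-bdd}, this shows that $e_k\le Ck^{-\al}$ for all $k\ge1$.
\end{proof}

\section{Eigenvalues and Theorem~\ref{thm-eig}}\label{sect-eig}

Let $\Psi(a)=|a|^{p/2}\sgn a$.
For every $\eps>0$ there is $C_\eps$, depending only on $p$ and $\eps$, such that
\begin{equation}\label{eq-Mazur}
|\Psi(a)-\Psi(b)|^2\le\eps|a|^p+C_\eps|a-b|^p\quad\text{for all }a,b\in\R.
\end{equation}
Indeed, the case $a=0$ is trivial, and by homogeneity we may otherwise take $a=1$.
Then the first term suffices for $b$ close to $1$, and the second one for all other $b$.
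In particular, the Mazur map $u\mapsto\Psi(u)$ is odd and continuous from $L^p(\nu)$ to
$L^2(\nu)$, and it maps the unit sphere into the unit sphere.

\begin{proof}[Proof of Theorem~\ref{thm-eig}]
The upper bound in \eqref{eq-eig} is in Proposition~\ref{prop-easy}.
For the lower bound, fix $k\ge1$ and a finite number $K$ with
\[
0<K\le\inf_{l\ge k}\Bigl(\frac kl\Bigr)^s\ka_l.
\]
We shall show that $\Sigma_t$ has genus at most $8k-8$ when $t=cK$, with $c=c(p,s)$ small.
Then $\la_{8k-7}\ge cK$, and \eqref{eq-eig} follows on replacing $k$ by $\lceil k/8\rceil$.

Let $\mathcal T$ be the set of self-adjoint operators $T$ on the real space $L^2(\nu)$ such that
$0\le T\le I$ and $\operatorname{tr}T\le2k-2$.
It is convex, and compact in the weak operator topology.

Let $u_1,\dots,u_n\in\Sigma_t$, $v_i=\Psi(u_i)$, and let $\omega_i\ge0$ have sum~$1$.
Apply Theorem~\ref{thm-part}, with $q=p$ and $\ga=s$, to the vector $(\omega_i^{1/p}u_i)_i$.
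We obtain at most $2k-2$ disjoint sets of finite measure, and functions $y_i$ in the span $H$ of
their characteristic functions, such that
\[
\sum_i\omega_i\|u_i-y_i\|_{L^p(\nu)}^p\le\frac{Ct}{K}=Cc.
\]
Let $P\in\mathcal T$ be the orthogonal projection onto $H$.
Since $\Psi(y_i)\in H$, inequality \eqref{eq-Mazur} with $\eps=\frac14$ gives
\[
1-\sum_i\omega_i\langle Pv_i,v_i\rangle
\le\sum_i\omega_i\|v_i-\Psi(y_i)\|_{L^2(\nu)}^2\le\tfrac14+C_{1/4}Cc\le\tfrac12,
\]
provided that $c$ is small enough.

As the weights $\omega_i$ were arbitrary, the compact convex set
\[
\{(\langle Tv_i,v_i\rangle)_{i=1}^n:T\in\mathcal T\}\subset\R^n
\]
cannot be strictly separated from $[\frac12,\infty)^n$, and so it meets that set.
By compactness of $\mathcal T$, there is a single $T\in\mathcal T$ such that
\[
\langle T\Psi(u),\Psi(u)\rangle\ge\tfrac12\quad\text{for all }u\in\Sigma_t.
\]
Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $T$ with eigenvalues
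larger than $\frac14$.
Its rank is at most $4\operatorname{tr}T\le8k-8$.
If $\Pi v=0$ for a unit vector $v$, then $\langle Tv,v\rangle\le\frac14$.
Hence the odd continuous map $u\mapsto\Pi\Psi(u)$ has no zeros on $\Sigma_t$.
This proves the bound for the genus.

For the last statement, let $t>0$ now denote the exponent in the sums.
One direction follows from $\la_k\le2^{p+1}\ka_k$.
For the other, \eqref{eq-eig} with $s=1/2t$ and the monotonicity of $\ka_l$ give
\[
\la_k^{-t}\le C\sum_{j\ge0:\,2^j\ge k/16}\Bigl(\frac{2^j}{k}\Bigr)^{1/2}\ka_{2^j}^{-t}.
\]
Summing over $k$, we get
$\sum_k\la_k^{-t}\le C\sum_j2^j\ka_{2^j}^{-t}\le C\sum_k\ka_k^{-t}$.
\end{proof}

\begin{remark}[\emph{Other min--max schemes}]
Replacing $\Sigma_t$ by its compact subsets, or using a stronger norm on $\F$, can only increase
$\la_k$.
On the other hand, the upper bound was obtained from a $k$-dimensional subspace.
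Thus \eqref{eq-eig} holds also for the usual Krasnoselskii eigenvalues of the $p$-Laplacian and
for the Courant--Fischer values.
\end{remark}

\section{Consequences of a Sobolev inequality}\label{sect-Sob}

Note that \eqref{eq-Sob} implies
\begin{equation}\label{eq-isocap}
\nu(A)^{p/q}\le S\capa(A)\le S\capa(A,U)
\end{equation}
for every condenser $(A,U)$.

\begin{proof}[Proof of Corollary~\ref{cor-RK}]
(i) We only use \eqref{eq-isocap}.
Among $k$ disjoint condensers, one has $\nu(A_i)\le\nu(X)/k$.
Hence
\[
\ka_k(\nu,r)\ge\frac1S\Bigl(\frac k{\nu(X)}\Bigr)^{p/r-p/q}.
\]
Now apply Theorem~\ref{thm-main} with $q$ replaced by $r$ and with $\al=1/p-1/q$.
This is allowed since $\al>0$ and $\al>1/p-1/r$.

(ii) If $\B$ is totally bounded in $L^q(\nu)$, then the functions $|u|^q$, $u\in\B$, are
uniformly integrable and bounded in $L^1(\nu)$.
Since $\nu(A)\le\int_A|u|^q\,d\nu$ whenever $u\ge\chi_A$, the stated condition follows by
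homogeneity.

Conversely, assume that the function
\[
\omega(t)=\sup\biggl\{\frac{\nu(A)^{p/q}}{\capa(A)}:0<\nu(A)\le t\biggr\}
\]
is bounded and tends to $0$ as $t\to0$.
By the proof of (i), $\B$ is totally bounded in $L^p(\nu)$.
So it suffices to show that $|u|^q$, $u\in\B$, are uniformly integrable.
For this we use Maz$'$ya's truncation argument.

Let $u\in\B$, $A_j=\{2^j\le|u|<2^{j+1}\}$ and
\[
\phi_j(a)=\min\bigl\{2^{j-1},\dist\bigl(|a|,\R\setminus(2^{j-1},2^{j+2})\bigr)\bigr\}.
\]
Then $2^{1-j}\phi_j\circ u$ is admissible for $\capa(A_j)$.
Applying {\bf(T)} to each residue class of $j$ modulo $3$ gives
$\sum_j2^{(j-1)p}\capa(A_j)\le6$.
For $j\ge J$, we have $\nu(A_j)\le t_J:=K2^{-Jp}$, where $K$ is a bound for
$\|u\|_{L^p(\nu)}^p$ on $\B$.
As $q>p$,
\[
\int_{\{|u|\ge2^J\}}|u|^q\,d\nu
\le\omega(t_J)^{q/p}\sum_{j\ge J}\bigl(2^{(j+1)p}\capa(A_j)\bigr)^{q/p}
\le C\omega(t_J)^{q/p},
\]
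which tends to $0$ as $J\to\infty$, uniformly in $u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-CLR}]
Let $I=\int_XV^{q/(q-p)}\,d\nu$, which we may assume to be positive, and let $s=1-p/q$.
H\"older's inequality shows that $\F\subset L^p(V\nu)$.
Among $k$ disjoint condensers, one has $\int_{A_i}V^{q/(q-p)}\,d\nu\le I/k$.
For this condenser, H\"older's inequality and \eqref{eq-isocap} give
\[
\int_{A_i}V\,d\nu\le S\Bigl(\frac Ik\Bigr)^s\capa(A_i,U_i).
\]
Thus $\ka_k(V\nu,p)\ge S^{-1}(k/I)^s$, and Theorem~\ref{thm-eig} yields
$\la_k(V\nu)\ge cS^{-1}(k/I)^s$.
If the left-hand side is less than $1$, then $k\le CS^{1/s}I$.
\end{proof}

\section{Examples}\label{sect-ex}

In the first example, the constants may depend on the data.

\begin{example}[\emph{Measures with dimension conditions}]
Let $X$ be complete, and let $\mu$ be doubling and support a $p$-Poincar\'e inequality.
Let $E\subset X$ be compact, and let $\nu$ be a measure carried by $E$.
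Assume that for all $x\in E$ and small $\rho$,
\[
c\rho^D\le\mu(B(x,\rho))\le C\rho^D\quad\text{and}\quad c\rho^d\le\nu(B(x,\rho))\le C\rho^d,
\]
where $0<D-p<d$.
By \cite[Theorem~1.3]{BK}, inequality \eqref{eq-Sob} holds with $q=dp/(D-p)$ for the Lipschitz
functions in $\Np(X,\mu)$, and the embedding into $L^r(\nu)$ is compact for $1\le r<q$.
These functions are dense, see~\cite[Chapter~5]{BB}.
Corollary~\ref{cor-RK} shows that the entropy numbers in $L^r(\nu)$ are at most
\[
Ck^{-(d-D+p)/(dp)}.
\]
Proposition~\ref{prop-easy}, applied to $k$ disjoint balls centred in $E$ and of radius
$ck^{-1/d}$, gives a lower bound of the same order.
In $\R^n$ this rate is known, see Triebel~\cite{Tr}.
\end{example}

\begin{example}[\emph{Minimal submanifolds}]
Let $\Om$ be an open subset, with finite volume $|\Om|$, of an $n$-dimensional minimal
submanifold of a Euclidean space, $n\ge2$.
Let $\F$ consist of the compactly supported Lipschitz functions in $\Om$, let
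$\E(u)=\int_\Om|\nabla u|^p$, and let $\nu$ be the volume.
There are no uniform doubling or Poincar\'e constants in this class.
However, the Michael--Simon inequality~\cite{MS},
\[
\|v\|_{L^{n/(n-1)}}\le C(n)\|\nabla v\|_{L^1},
\]
holds for all $v\in\F$.
Taking $v=|u|^p$ and using H\"older's inequality, we get
$\capa(A,U)\ge c|A|\,|U|^{-p/n}$.
Hence $\ka_k(\nu,p)\ge c(k/|\Om|)^{p/n}$.
By Theorem~\ref{thm-eig}, the variational Dirichlet eigenvalues of the $p$-Laplacian satisfy
\[
\la_k\ge c(n,p)\Bigl(\frac k{|\Om|}\Bigr)^{p/n}\quad\text{for all }k\ge1\text{ and }1\le p<\infty.
\]
For $p=2$, this is the bound given by the heat kernel method of~\cite{CL} and~\cite{LY}.
\end{example}

The last two examples show that the restrictions in our results are needed.

\begin{example}[\emph{The limiting rate}]\label{ex-lp}
Let $\nu$ be the counting measure on $X=\mathbf N$, $\E(u)=\sum_x|u(x)|^p$ and $q>p$.
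Then $\ka_k=1$ for all $k$, so the middle term in Theorem~\ref{thm-main} equals $1$ when
$\al=1/p-1/q$.
But the inclusion $\ell^p\subset\ell^q$ is not compact.
\end{example}

\begin{example}[\emph{Gaussian measures}]\label{ex-Gauss}
Let $\nu$ be the standard Gaussian measure on $\R^n$, $p=q=2$, and
$\E(u)=\int|\nabla u|^2\,d\nu$ for Lipschitz $u$.
Gross's logarithmic Sobolev inequality~\cite{Gr} and Jensen's inequality give
\[
2\E(u)\ge\|u\|_{L^2(\nu)}^2\log\frac1{\nu(\{u\ne0\})}.
\]
Hence $\ka_k\ge\frac12\log k$, whatever $n$ is.
On the other hand, affine functions show that $\la_{n+1}\le1$.
So no inequality $\la_{Ck}\ge c\ka_k$ holds with universal constants, and $s=0$ cannot be allowed
in \eqref{eq-eig}.

Now take the product Gaussian measure on $\R^{\mathbf N}$ and Lipschitz functions of finitely many
variables, and add $\int u^2\,d\nu$ to the energy.
Gross's inequality makes the functions $u^2$, $u\in\B$, uniformly integrable.
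Thus $\nu(A)/\capa(A)$ is bounded and tends to $0$ as $\nu(A)\to0$.
But the coordinate functions have bounded energy and are orthonormal in $L^2(\nu)$.
Therefore Corollary~\ref{cor-RK}\,(ii) fails for $q=p$.
\end{example}

\end{document}
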